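\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[parfill]{parskip}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{hidelinks}

\makeatletter
\def\thm@space@setup{\thm@preskip=2ex \thm@postskip=2ex}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Prd}{\mathscr{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bs}{\backslash}

\title{Orbifold Structures of Occult Period Maps via a Trace Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

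\begin{document}

\begin{abstract}
We give a short proof of Zheng's theorem that occult period maps respect orbifold structures. A single argument, made of a count of preimages and the Lefschetz fixed point formula, covers cubic surfaces, cubic threefolds, non-hyperelliptic curves of genus $3$, and curves of genus $4$ on a smooth quadric. We then show that for the remaining curves of genus $4$, those on a quadric cone, the theorem and the underlying conjecture of Kudla and Rapoport are false as stated. The same argument gives the correct statement: the stabilizer of the period point of such a curve $V$ is $\Aut(V)\times\ZZ/2\ZZ$.
\end{abstract}

\maketitle

\section{Introduction}
An injective period map tells us that a Hodge structure determines a variety. Moduli spaces and arithmetic quotients are orbifolds, so one can go on to ask whether the symmetries of the Hodge structure are exactly those of the variety. This paper answers that question for four period maps with values in ball quotients. We work over $\CC$.

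\subsection{Occult Period Maps}
In each of the four cases we start from a smooth variety $V$ in a projective space $\PP$. It is cut out on a smooth variety $Y$ by a form $F$ of degree $d$, and one takes the periods of the cyclic cover $\pi\colon X\to Y$ given by $y^d=F$. Let $\M$ be the coarse moduli space of the varieties $V$, and let $m=\dim\M$.

\textbf{(Cubic surface)} Here $Y=\PP=\PP^3$, $d=3$ and $m=4$. The cover is a cubic threefold. This construction is due to Allcock, Carlson and Toledo \cite{ACT02}.

\textbf{(Cubic threefold)} Here $Y=\PP=\PP^4$, $d=3$ and $m=10$. The cover is a cubic fourfold. This case was studied by the same authors \cite{ACT11} and by Looijenga and Swierstra \cite{LS07}.

\textbf{(Genus $3$ curve)} Here $V$ is a canonically embedded non-hyperelliptic curve, $Y=\PP=\PP^2$, $d=4$ and $m=6$. The cover is a $K3$ surface, see Kond\=o \cite{Kon00}.

\textbf{(Genus $4$ curve)} Here $V$ is a canonically embedded non-hyperelliptic curve in $\PP=\PP^3$, $d=3$ and $m=9$. The curve lies on a unique quadric $Q$. If $Q$ is smooth, then $Y=Q$. Otherwise $Q$ is a cone with vertex outside $V$, and $Y$ is its minimal resolution; we then call $V$ \emph{conical}. In both situations the cover is a $K3$ surface, see Kond\=o \cite{Kon02}. The conical curves form a divisor in $\M$, the theta-null divisor. An example is the curve $x_0x_1-x_2^2=x_0^3+x_1^3+x_3^3=0$.

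We recall the common features of these constructions, for which \cite{KR12} (Sections 5--8) is a convenient reference. Put $n=\dim X$ and let $\sigma$ generate the deck group of $\pi$. Let $L\subset H^n(X,\ZZ)$ be the kernel of the $d$-th cyclotomic polynomial in $\sigma^*$. For a primitive $d$-th root of unity $\zeta$ we have $L_\CC=W\oplus\overline W$, where $W$ is the $\zeta$-eigenspace of $\sigma^*$, and $\dim W=m+1$. We choose $\zeta$ so that the smallest nonzero step of the Hodge filtration of $W$ is a line $b$. The cup product gives $W$ a Hermitian form of signature $(m,1)$ which is negative on $b$, and $W=b\oplus b^\perp$ is the Hodge decomposition. Thus $b$ is a point of the $m$-dimensional ball $\B$ of negative lines in $W$.

Let $\Aut(L,\sigma)$ be the group of isometries of $L$ commuting with $\sigma^*$, and let $\mu$ be its subgroup generated by $-1$ and $\sigma^*$. The group $\Gamma=\Aut(L,\sigma)/\mu$ acts properly discontinuously on $\B$. Within each of the four cases the pair $(L,\sigma^*)$ is independent of $V$ up to isometry, so $V\mapsto b$ defines the \emph{occult period map}
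\[
\Prd\colon\M\longrightarrow\Gamma\bs\B .
\]
The papers cited above prove that $\Prd$ is an open embedding of analytic spaces; see \cite{KR12}, Theorems 5.1(iii), 6.1(ii), 7.1(ii) and 8.1(ii). We need only the following part of this.

\begin{thm}[Allcock--Carlson--Toledo, Looijenga--Swierstra, Kond\=o]
\label{theorem: injective}
In each of the four cases, $\Prd$ is injective as a map of sets.
\end{thm}

The group $G=\Aut(V)$ is finite and acts by projective transformations of $\PP$ (see \cite{MM63} for the cubics). Each $g\in G$ therefore acts on $Y$. It lifts to an automorphism $\widetilde g$ of $X$ which commutes with $\sigma$ and is unique up to a power of $\sigma$. We obtain a homomorphism to the stabilizer of $b$,
\[
\rho\colon G\longrightarrow\Gamma_b,\qquad g\longmapsto(\widetilde g^{\,-1})^*|_L .
\]
Kudla and Rapoport conjectured that $\rho$ is always an isomorphism (\cite{KR12}, Remarks 5.2, 6.2, 7.2 and 8.2); for cubic surfaces this is contained in Theorem 2.20 of \cite{ACT02}. The main theorem of Zheng (\cite{Zhe17}, Theorem 1.1) asserts that in all four cases $\Prd$ identifies the orbifold structures of its source and its image. In that paper $\Gamma_b$ is written $A_0/\mu_6$ or $A_0/\mu_4$.

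That assertion cannot be proved exactly as stated, because it is false at every conical curve. We prove it at all other points, and determine what happens at the conical ones.

\begin{thm}[Main Theorem]
\label{theorem: main}
Let $V$ be a smooth cubic surface, a smooth cubic threefold, or a smooth non-hyperelliptic curve of genus $3$ or $4$.
\begin{enumerate}[(i)]
\item If $V$ is not conical, then $\rho$ is an isomorphism and $\Prd$ is an isomorphism of orbifolds near $V$. Thus $\Prd$ is an open embedding of orbifolds in the first three cases, and on the complement of the theta-null divisor in the fourth.
\item If $V$ is conical, then $\rho$ is injective and $\Gamma_b=\rho(G)\times\langle r\rangle$, where $r$ is a complex reflection of order $2$. The periods identify the germ of $\B$ at $b$ with the double cover of the universal deformation space of $V$ branched along the theta-null divisor.
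\end{enumerate}
\end{thm}

\subsection{Structure of the Proof}
We bound the order of $\Gamma_b$ from both sides. The upper bound is obtained by counting preimages.

\begin{prop}
\label{proposition: count}
Let $T$ be a complex manifold of dimension $m$, and let $p\colon T\to\B$ be a holomorphic map with $b\in p(T)$. Suppose that every fiber of the composite $T\to\Gamma\bs\B$ has at most $N$ points. Then $|\Gamma_b|\le N$. If equality holds, then $b$ has a $\Gamma_b$-invariant open neighborhood $U$ such that $p\colon p^{-1}(U)\to U$ is biholomorphic.
\end{prop}

The lower bound comes from traces. Since $\mu$ acts on $W$ by roots of unity, $\tau(\gamma)=|\tr(\gamma|_W)|$ is well defined for $\gamma\in\Gamma$.

\begin{prop}
\label{proposition: trace}
For every $g\in G$ with $g\ne1$ we have the following bounds. In particular, $\rho$ is injective.
\[
\begin{array}{c|cccc}
V&\text{cubic surface}&\text{cubic threefold}&\text{genus }3&\text{genus }4\\ \hline
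\tau(\rho(g))&\le4&\le6&\le3&\le7\\
\tau(1)=m+1&5&11&7&10
\end{array}
\]
\end{prop}

These propositions are proved in Sections \ref{section: local} and \ref{section: trace}. In Section \ref{section: occult} we see that the two bounds meet, which gives Theorem \ref{theorem: main}.

Theorem \ref{theorem: injective} is the premise of the question of Kudla and Rapoport, and it is also an input in \cite{Zhe17}. It does not decide the question, as Theorem \ref{theorem: main}(ii) shows. To get from there to the orbifold statement, Zheng realizes each element of $\Gamma_b$ by an automorphism of $X$. For this he proves strong Torelli theorems for cubic threefolds and fourfolds, invokes the one for $K3$ surfaces, and extends isometries from $L$ to $H^n(X,\ZZ)$ case by case. The related later works of Yu and Zheng \cite{YZ18} and of Achter \cite{Ach19} rest on strong Torelli theorems as well. In the present argument no automorphism is ever constructed from an isometry. Beyond Theorem \ref{theorem: injective} it uses no Torelli theorem, global or infinitesimal, no discriminant forms, and no theorem on the faithfulness of actions on cohomology.

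\begin{rmk}
Several of the ideas have earlier sources. Passing to a generic nearby period is a step in Sections 4 and 5 of \cite{Zhe17}. The Lefschetz formula is the classical tool for showing that the automorphisms of a curve act faithfully on its cohomology, and Ch\^enevert \cite{Che09} used it to compute traces on the cohomology of hypersurfaces. That the periods of conical curves lie on mirrors of reflections in $\Gamma$ goes back to \cite{Kon02}, see also \cite{CJL12}; we have not seen the conflict with the conjecture recorded. The simultaneous resolution in Lemma \ref{lemma: family} is Atiyah's \cite{Ati58}, and its base is a local version of the moduli space of curves with a $g^1_3$ studied in \cite{Loo22}.
\end{rmk}

\section{Local Period Map and Order of the Stabilizer}
\label{section: local}
We begin by recalling the two orbifold structures that are being compared. The chart of $\M$ at $V$ is the base $(S,0)$ of the universal deformation $(V_s)_{s\in S}$ of $V=V_0$. It is a manifold of dimension $m$, which can be taken contractible and arbitrarily small. The group $G$ acts on the family, and $G\bs S$ is an open subset of $\M$. See \cite{Lun73} for the cubics and \cite{ACG11} (Chapters XI and XII) for the curves.

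The chart of $\Gamma\bs\B$ at $\Prd(V)$ is a small neighborhood of $b$ with the action of $\Gamma_b$. Note that $\Gamma$ acts faithfully on $\B$. Indeed, an element of $\Aut(L,\sigma)$ acting trivially on $\B$ is a scalar on $W$. This scalar is an algebraic integer of absolute value $1$ in the imaginary quadratic field $\QQ(\zeta)$, so it equals $\pm\zeta^j$ for some $j$, and the element lies in $\mu$.

Suppose that $V$ is not conical. For $S$ small, the covers $y^d=F_s$ attached to the $V_s$ form a smooth family, and their periods give a holomorphic lift
\[
p\colon(S,0)\longrightarrow(\B,b)
\]
of $\Prd$. An element $g\in G$ acts on the family $(V_s)$ through projective transformations depending holomorphically on $s$. It preserves the equation of the branch divisor up to a nowhere vanishing function on $S$. This function has a $d$-th root, so $g$ lifts to the family of covers, and hence $p(gs)=\rho(g)p(s)$. To say that $\Prd$ is an isomorphism of orbifolds near $V$ is to say that $\rho$ is bijective and that $p$ is biholomorphic near $0$.

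We use two standard facts on holomorphic maps between complex manifolds of the same dimension: such a map is open if its fibers are finite, and it is biholomorphic if it is bijective. See \cite{GR84}.

\begin{proof}[Proof of Proposition \ref{proposition: count}]
The map $p$ has finite fibers, so it is open. Hence $U=\bigcap_{\gamma\in\Gamma_b}\gamma\,p(T)$ is a $\Gamma_b$-invariant open neighborhood of $b$. Since the finite group $\Gamma_b$ acts faithfully on $\B$, it acts freely on a dense subset $U^\circ$ of $U$. For $z\in U^\circ$, the sets $p^{-1}(\gamma z)$ with $\gamma\in\Gamma_b$ are nonempty and disjoint, and they lie in a single fiber of $T\to\Gamma\bs\B$. Therefore $|\Gamma_b|\le N$.

If equality holds, then every $z\in U^\circ$ has exactly one preimage. Suppose that two distinct points of $p^{-1}(U)$ had the same image. The images of disjoint open neighborhoods of these points would share a nonempty open subset of $U$, and hence a point of $U^\circ$, which is impossible. So $p\colon p^{-1}(U)\to U$ is bijective, and thus biholomorphic.
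\end{proof}

\section{Traces of Automorphisms of Cyclic Covers}
\label{section: trace}
This section contains the proof of Proposition \ref{proposition: trace}; conical curves are allowed. We write $\chi$ for the topological Euler characteristic, which is additive on complex algebraic varieties. For a variety $Z$ we put
\[
\|Z\|=\sum_{Z'}|\chi(Z')|,
\]
where $Z'$ runs over the connected components of $Z$. Recall that an automorphism $h$ of finite order of a smooth variety has a smooth fixed scheme. If the variety is projective, the Lefschetz fixed point formula says that $\sum_i(-1)^i\tr(h^*|_{H^i})$ is the Euler characteristic of the fixed locus.

\begin{lem}
\label{lemma: lefschetz}
Let $g\in G$, and let $Y^g\setminus V=\bigsqcup Z$ be a finite partition into locally closed subvarieties. Then $\tau(\rho(g))\le\sum_Z\|Z\|$.
\end{lem}

\begin{proof}
Over a point of $Y^g\setminus V$, the deck group acts simply transitively on the fiber of $\pi$ and commutes with $\widetilde g$. So there is a unique $j\in\ZZ/d\ZZ$ for which $\widetilde g\sigma^j$ has a fixed point in this fiber, and it then fixes the whole fiber. Let $D_j\subset Y^g\setminus V$ be the set of points with a given $j$. The $D_j$ are closed and disjoint, so every connected subset of $Y^g\setminus V$ lies in one of them. As $\pi$ is totally ramified along $V$, we have
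\[
\chi(X^{\widetilde g\sigma^j})=\chi(V^g)+d\,\chi(D_j).
\]
For $i\ne n$, the space $H^i(X,\CC)$ is zero or spanned by a power of the hyperplane class, so $\sigma^*$ acts trivially on it. Thus $\frac1d\sum_j\zeta^{-j}(\sigma^*)^j$ projects the total cohomology of $X$ onto $W$. The Lefschetz formula and the relation $\sum_j\zeta^{-j}=0$ give
\[
(-1)^n\,\tr(\widetilde g^{\,*}|_W)=\frac1d\sum_j\zeta^{-j}\chi(X^{\widetilde g\sigma^j})=\sum_j\zeta^{-j}\chi(D_j).
\]
The left side has absolute value $\tau(\rho(g))$, since $\widetilde g$ has finite order. Each $D_j$ is a disjoint union of connected components of the sets $Z$, so the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: trace}]
Let $E\subset Y$ be the exceptional curve if $V$ is conical, and let $E=\varnothing$ otherwise. We regard $Y^\circ=Y\setminus(V\cup E)$ as a subset of $\PP$. Since $g\ne1$ has finite order, $\PP^g$ is a disjoint union of proper linear subspaces $P\cong\PP^{k-1}$. The numbers $k$ add up to $\dim\PP+1$, and at most one $P$ is a hyperplane. We apply Lemma \ref{lemma: lefschetz} to the partition
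\[
Y^g\setminus V=E^g\sqcup\bigsqcup_P\,(P\cap Y^\circ).
\]

Suppose first that $Y=\PP$. The scheme $V^g=V\cap\PP^g$ is smooth. So either $P\subset V$, and $P$ contributes nothing, or $P\cap Y^\circ$ is the complement of a smooth hypersurface of degree $d$ in $\PP^{k-1}$. For $d=3$ and $k=1,2,3,4$, this hypersurface is empty, three points, an elliptic curve, or a cubic surface, so that
\[
\|P\cap Y^\circ\|=|1-0|,\quad|2-3|,\quad|3-0|,\quad|4-9| .
\]
For $d=4$ we have $k=1$ or $2$, and the values are $|1-0|$ and $|2-4|$. Each value is at most $k$, except for $k=4$, where it is $k+1$ and $P$ is a hyperplane in $\PP^4$. Summing over $P$ gives the bounds $4$, $6$ and $3$.

Now let $V$ have genus $4$. A line on $Q$ meets $V$ in at most three points. Its intersection with $Y^\circ$ is therefore $\PP^1$ with at most four punctures, and has $|\chi|\le2$. If $k\le2$, then $P\cap Q$ is such a line or consists of at most $k$ points, so $\|P\cap Y^\circ\|\le k$. If $k=3$, then $P\cap Q$ is a smooth conic or a union of at most two lines. A smooth conic avoids the singular locus of $Q$ and meets $V$ in at most six points. Two lines cannot meet inside $Y^\circ$, because $(Y^\circ)^g$ is smooth. In either case $\|P\cap Y^\circ\|\le4=k+1$. So the subspaces $P$ contribute at most $5$ in total. Finally, $E^g$ is empty, two points, or $\PP^1$, and contributes at most $2$.
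\end{proof}

\section{Occult Period Map: Cubics and Kond\=o's Examples}
\label{section: occult}

\subsection{Case of Cubics and Non-conical Curves}

\begin{proof}[Proof of Theorem \ref{theorem: main}(i)]
Let $p\colon S\to\B$ be the $\rho$-equivariant map of Section \ref{section: local}. By Theorem \ref{theorem: injective}, the nonempty fibers of $S\to\Gamma\bs\B$ are the $G$-orbits. So Proposition \ref{proposition: count} applies with $N=|G|$, and gives $|\Gamma_b|\le|G|$. By Proposition \ref{proposition: trace}, $\rho\colon G\to\Gamma_b$ is injective. Hence $\rho$ is an isomorphism. We are then in the equality case of Proposition \ref{proposition: count}, so $p$ is biholomorphic near $0$. The global statement follows because $\Prd$ is injective.
\end{proof}

\subsection{Case of Conical Curves}
From now on $V$ is conical. The proof is the same, with both bounds doubled. Each bound requires one lemma.

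\begin{lem}
\label{lemma: reflection}
There is a complex reflection $r\in\Gamma_b$ of order $2$ which commutes with $\rho(G)$ and does not belong to it.
\end{lem}

\begin{proof}
The exceptional $(-2)$-curve $E\cong\PP^1$ of $Y$ is disjoint from the branch curve. Its preimage in $X$ thus consists of three disjoint $(-2)$-curves $E_1,E_2,E_3$, which $\sigma$ permutes cyclically. The product of the reflections in their classes is the isometry
\[
r(v)=v+\sum_{i=1}^3(v\cdot E_i)\,E_i
\]
of $H^2(X,\ZZ)$. It has order $2$ and is the identity on $b=H^{2,0}(X)$. It commutes with $\sigma^*$ and with every $\widetilde g^{\,*}$, because these permute the $E_i$. So it defines an element of $\Gamma_b$ commuting with $\rho(G)$.

The map $r$ is $-1$ on the span of the $E_i$ and $+1$ on the orthogonal complement. This span is the regular representation of the deck group, so it meets $W$ in a line. Hence $r$ acts on the $10$-dimensional space $W$ as a reflection, and $\tau(r)=8$. By Proposition \ref{proposition: trace}, every value of $\tau$ on $\rho(G)$ is either $10$ or at most $7$. Therefore $r\notin\rho(G)$.
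\end{proof}

\begin{lem}
\label{lemma: family}
Near $0$, the conical curves form a smooth hypersurface in $S$. Let $(T,0)\to(S,0)$ be the germ of the double cover branched along it. Then the $K3$ surfaces attached to the curves $V_s$, with their deck transformations, form a smooth family over $T$.
\end{lem}

\begin{proof}
Write the canonical model of $V_s$ as $q_s=F_s=0$, where the quadric $q_s$ and the cubic $F_s$ depend holomorphically on $s$. Since $q_0$ has rank $3$, we may shrink $S$ and complete squares to get
\[
q_s=x_0x_1-x_2^2+\delta(s)\,x_3^2,\qquad\delta(0)=0 .
\]
The curve $V_s$ is conical exactly when $\delta(s)=0$. The canonical curves $q_0+tx_3^2=F_0=0$, for small $t$, form a deformation of $V$, which is induced by a map $t\mapsto s(t)$. They differ from the $V_{s(t)}$ by projective transformations depending holomorphically on $t$. Comparing the discriminants of the quadrics, we find that $\delta(s(t))$ is $t$ times a unit. So $d\delta(0)\ne0$, and $T=\{(s,u)\in S\times\CC\mid u^2=\delta(s)\}$ is smooth at the origin.

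For $(s,u)\in T$, let $Y_{s,u}\subset\PP^3\times\PP^1$ be defined by
\[
\begin{pmatrix}x_0&x_2+ux_3\\ x_2-ux_3&x_1\end{pmatrix}
\begin{pmatrix}\lambda_0\\ \lambda_1\end{pmatrix}=0 .
\]
For every $(\lambda_0:\lambda_1)$ these are two independent linear equations in $x$. So the $Y_{s,u}$ form a smooth family of $\PP^1$-bundles over $\PP^1$. The square matrix has determinant $q_s$, and it vanishes only when $u=0$ and $x=(0:0:0:1)$. Thus the projection $Y_{s,u}\to\{q_s=0\}$ is an isomorphism for $u\ne0$, and is the minimal resolution of the cone for $u=0$. The form $F_s$ cuts out the smooth curve $V_s$ on $Y_{s,u}$, and the covers $y^3=F_s$ of the $Y_{s,u}$ give the required family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}(ii)]
Take $T$ contractible. The family of Lemma \ref{lemma: family} has a holomorphic period map $p\colon(T,0)\to(\B,b)$, which lifts the composite $T\to S\to\M\to\Gamma\bs\B$. By Theorem \ref{theorem: injective}, the fibers of this composite have at most $2|G|$ points. So $|\Gamma_b|\le2|G|$ by Proposition \ref{proposition: count}. By Proposition \ref{proposition: trace} and Lemma \ref{lemma: reflection}, $\Gamma_b$ contains the group $\rho(G)\times\langle r\rangle$ of order $2|G|$. Hence the two groups are equal, and the equality case of Proposition \ref{proposition: count} shows that $p$ is biholomorphic near $0$.
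\end{proof}

\begin{rmk}
Lemma \ref{lemma: reflection} does not depend on Theorem \ref{theorem: injective}. By itself it disproves, for conical curves, the conjecture in Remark 8.2 of \cite{KR12} and the genus $4$ part of Theorem 1.1 of \cite{Zhe17}. The step that fails in \cite{Zhe17} is the proof of surjectivity in Section 7.2, where the Torelli theorem for $K3$ surfaces is applied to a Hodge isometry fixing the hyperplane class $\eta$. For a conical curve we have $\eta\cdot E_i=0$, so $\eta$ is not ample, and such an isometry need not preserve the K\"ahler cone. Indeed, $r$ fixes $\eta$ and sends the effective class $E_i$ to $-E_i$. What holds for these curves is $\Aut(V)\cong\Gamma_b/\langle r\rangle$.
\end{rmk}

\end{document}
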